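# The sharp step-ratio bounds for zero-stability of the variable-step BDF methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each k = 3, 4, 5, 6 we determine the largest R such that the k-step backward differentiation formula (BDF) is zero-stable on all grids with step ratios at most R. The values are (1+√5)/2, 1.28074, 1.12709 and 1.04430, the last three rounded. They are the limits for geometric grids. They are attained, and no lower bound on the ratios is needed. For k = 3 the same bound is also sharp for linear self-adjoint parabolic problems.

## 1. Problem and results

Let t₀ < t₁ < ⋯ be a grid with steps hₙ = tₙ − tₙ₋₁ and ratios rₙ = hₙ/hₙ₋₁. For n ≥ k, let ∂ₖyₙ be the derivative at tₙ of the polynomial interpolating yₙ, …, yₙ₋ₖ. The variable-step BDFk method for y′ = f(t,y) is ∂ₖyₙ = f(tₙ,yₙ).

We say that BDFk is *zero-stable up to ratio R* if there is a constant C such that, on every grid with 0 < rₙ ≤ R, every solution of ∂ₖyₙ = 0 satisfies

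$$|y_n|\le C\max_{j<k}|y_j|. \tag{1}$$

Every tail of such a grid is again admissible. So this is the classical requirement that all products of companion matrices be uniformly bounded [6, §III.5]. For k ≥ 7 it already fails on uniform grids.

### Previous results

- Grigorieff [4] found the bound 1+√2 for k = 2. He used geometric grids to show that for k = 3 one cannot exceed φ = (1+√5)/2.
- For k = 3, Calvo, Grande and Grigorieff [1] proved that R = 1.476 suffices. Guglielmi and Zennaro [5] reached **R = 1.501** with a joint spectral radius approach. This is the best bound I know, and it is reported as such in [8].
- For k ≥ 4, the sufficient conditions I know [1, 4] lie below the limits for geometric grids.
- Cicone, Guglielmi and Protasov [3] studied the problem with ratios restricted to three values {θ, 1, 1/θ}. Söderlind, Fekete and Faragó [10] treated smooth grids, whose ratios tend to 1.
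- Li and Liao [8] proved a weaker kind of stability for BDF3 when rₙ < 2.553. Their bound contains the largest step times the initial difference quotients, so it does not imply (1).
- For BDF3 applied to parabolic problems, Calvo and Grigorieff [2] required rₙ < 1.199, with a constant growing exponentially in Σ|rₙ − rₙ₋₁|. Liao, Tang and Zhou [9] reached 1.4877, in the weaker sense of [8].

### New results

On the geometric grid rₙ ≡ r, the recursion ∂ₖyₙ = 0 has constant coefficients. Let Rₖ be the smallest r > 0 for which a nonprincipal characteristic root has modulus 1.

**Theorem 1.** *Let 3 ≤ k ≤ 6. BDFk is zero-stable up to ratio R if and only if R ≤ Rₖ. Here R₃ = φ and, with errors below 10⁻⁶,*

$$R_4=1.280737,\qquad R_5=1.127091,\qquad R_6=1.044300 .$$

**Theorem 2.** *Let A be a nonnegative self-adjoint operator on a Hilbert space, and let 0 < rₙ ≤ φ. The solution of ∂₃yₙ + Ayₙ = fₙ satisfies*

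$$\|y_n\|\le C\Big(\max_{j\le2}\|y_j\|+\sum_{i=3}^n h_i\|f_i\|\Big)$$

*with an absolute constant C. The number φ cannot be increased.*

Both theorems concern fixed order and the variable-coefficient formula defined above.

### Method

The starting point is the idea that Lang and Schmitt [7] use for Peer methods. Instead of computing a joint spectral radius, they separate the eigenvalue 1, construct one weighted Euclidean norm a priori, and certify it through the pivots of a few test matrices.

Their construction needs a grid-independent left eigenvector, which BDF lacks. We work modulo constants instead. We factor each step into the step on the critical geometric grid and two self-adjoint contractions. The loss in the norm then telescopes along the grid.

Ellipsoidal norms for BDF go back to [1], and history-dependent norms appear in [3]. The only numerical input for Theorem 1 is Lemma 3, whose data are displayed in full.

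Throughout, C denotes constants depending only on k. Inequalities between symmetric matrices are meant in the sense of quadratic forms.

## 2. A factorization of the BDF step

For 1 ≤ j ≤ n put

$$\psi_j(n)=\frac{t_n-t_{n-j}}{h_n},\qquad x_j(n)=h_n^j\,\psi_1(n)\cdots\psi_{j-1}(n)\;y[t_n,\dots,t_{n-j}].$$

Then ψ₁ = 1, ψⱼ₊₁(n) = 1 + ψⱼ(n−1)/rₙ, and x₁(n) = yₙ − yₙ₋₁. For any sequence y, Newton's formula and the recursion for divided differences give

$$h_n\partial_ky_n=x_1(n)+\dots+x_k(n), \tag{2}$$

$$\psi_j(n)x_j(n)-\psi_{j+1}(n)x_{j+1}(n)=r_nb_j(n)\,x_j(n-1),\qquad b_j=\prod_{i=2}^j\frac{\psi_i}{\psi_i-1}. \tag{3}$$

The vector x(n) = (x₁(n), …, xₖ₋₁(n))ᵀ parametrizes the data yₙ, …, yₙ₋ₖ₊₁ modulo constants.

Suppose ∂ₖyₙ = 0. Sum (3) over the indices j, …, k−1 and eliminate xₖ by (2). This gives

$$x(n)=M_nx(n-1),\qquad M_n=r_nE_n^{-1}UB_n. \tag{4}$$

Here U is the upper triangular matrix of ones, Bₙ = diag(b₁(n), …, bₖ₋₁(n)), and

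$$E_n=\operatorname{diag}\big(\psi_1(n),\dots,\psi_{k-1}(n)\big)+\psi_k(n)\mathbf 1\mathbf 1^{\mathsf T}.$$

Fix R > 0. On the geometric grid of ratio R we have

$$\psi_j^*=1+R^{-1}+\dots+R^{1-j},\qquad b_j^*=R^{j-1}\psi_j^*.$$

We write E, B, M for the matrices of this grid. For a grid with rₙ ≤ R, put

$$\rho_n=\frac{r_n}R,\qquad \eta_n=\frac{h_n}{R^n},\qquad \lambda_j(n)=\frac{\psi_j(n)}{\psi_j^*},\qquad \Lambda_n=\prod_{j=1}^{k-1}\lambda_j(n).$$

The sequence ηₙ is nonincreasing, since ηₙ/ηₙ₋₁ = ρₙ ≤ 1. The number λⱼ(n) is the mean of ηₙ₋ᵢ/ηₙ over 0 ≤ i < j with weights R⁻ⁱ. Hence

$$1=\lambda_1(n)\le\lambda_2(n)\le\cdots,\qquad \lambda_j(n)\le\eta_{n-j+1}/\eta_n. \tag{5}$$

**Lemma 1.** *For n ≥ k we have Mₙ = ρₙXₙMYₙ, where:*

1. *Xₙ is self-adjoint for the inner product defined by E, with spectrum in [1/λₖ(n), 1].*
2. *Yₙ is diagonal with entries in [γₙ, 1], where*

$$\gamma_n=\rho_n^{k-1}\lambda_k(n)\frac{\Lambda_n}{\Lambda_{n-1}}\ \ge\ \Big(\frac{\eta_n}{\eta_{n-k+1}}\Big)^{k-1}.$$

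*Proof.* Take Xₙ = Eₙ⁻¹E and Yₙ = B⁻¹Bₙ. The matrix EXₙ is symmetric, and E ≤ Eₙ ≤ λₖ(n)E by (5). This proves part 1.

The j-th entry of Yₙ is β₂⋯βⱼ, where

$$\beta_i=\frac{\psi_i(n)}{\psi_i(n)-1}\cdot\frac{\psi_i^*-1}{\psi_i^*}=\frac{\rho_n\lambda_i(n)}{\lambda_{i-1}(n-1)}.$$

By (5), the first expression is at most 1 and the second is at least ηₙ/ηₙ₋ᵢ₊₁. Finally, β₂⋯βₖ = γₙ. ∎

In particular bⱼ(n) ≤ bⱼ*. Since also ψⱼ ≤ ψⱼ₊₁, induction on j in (3) gives

$$|x(n)|\le C\max_{0\le j<k}|y_{n-j}|, \tag{6}$$

where, for the moment, C may depend on R.

## 3. Self-adjoint contractions in another norm

**Lemma 2.** *Let P and Q be positive definite, with P ≤ Q ≤ KP. Let T be self-adjoint for P, with spectrum in [γ, 1], where γ > 0. Then the operator norm induced by Q satisfies*

$$\|T\|\le\min\{\sqrt K,\ \gamma^{-\delta}\},\qquad\delta=\frac{(\sqrt K-1)^2}{4\sqrt K}.$$

*Proof.* The bound √K is immediate. Write ⟨·,·⟩ and |·| for the inner product and norm of Q.

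Let u and v be P-orthogonal with |u| = |v| = 1. The vectors u ± v have equal P-norms, so

$$1+|\langle u,v\rangle|\le K\big(1-|\langle u,v\rangle|\big).$$

This is Wielandt's inequality: P-orthogonal vectors satisfy |⟨u,v⟩| ≤ c|u||v|, with c = (K−1)/(K+1).

Let Π be a P-orthogonal projection, and put u = Πx, v = x − u. Then

$$\langle\Pi x,x\rangle+\delta|x|^2=(1+\delta)|u|^2+(1+2\delta)\langle u,v\rangle+\delta|v|^2\ge0,$$

because (1+2δ)²c² = 4δ(1+δ).

Put L = −log T and ℓ = log(1/γ). Then $L=\int_0^\ell\Pi_s\,ds$, where Πₛ is the spectral projection of L for the eigenvalues greater than s. So ⟨Lx,x⟩ ≥ −δℓ|x|². Differentiating $|e^{-tL}x|^2$ gives $\|e^{-L}\|\le e^{\delta\ell}$. ∎

## 4. The weight matrix

Put K = 6.25 for k ≤ 5 and K = 5.5 for k = 6. Then δ = 0.225 and δ < 0.193, respectively. In all four cases

$$\varepsilon:=1-(k-1)\delta\in(0,1). \tag{7}$$

**Lemma 3.** *For 3 ≤ k ≤ 6 there are a number R with the value stated in Theorem 1, a number μ > 0, a positive diagonal matrix D and a symmetric matrix Q such that:*

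- **(a)** *M has a pair of simple nonreal eigenvalues of modulus 1, and 1 is not an eigenvalue;*
- **(b)** *MᵀQM ≤ Q;*
- **(c)** *μE ≤ Q ≤ KμE and D ≤ Q ≤ KD.*

By (a), equality holds in (b) on a plane. We therefore construct Q exactly, and use rounded numbers only to check strict inequalities.

*Proof.* **Step 1: the characteristic polynomial.** Let N = M⁻¹. By (3),

$$(Nx)_j=R^{-j}\Big(x_j-\frac{\psi^*_{j+1}}{\psi_j^*}x_{j+1}\Big),\qquad x_k:=-x_1-\dots-x_{k-1}.$$

So the row vectors ℓⱼ defined by $\ell_jx=\psi_j^*x_j$ satisfy ℓⱼ₊₁ = ℓⱼ(I − RʲN). Since x₁ + ⋯ + xₖ = 0, we get ℓ₁χ(N) = 0, where

$$\chi(w)=\sum_{j=1}^k\frac1{\psi_j^*}\prod_{i=1}^{j-1}(1-R^iw)=\chi(0)\big(1-c_1w+c_2w^2-\dots-c_5w^5\big).$$

Here cⱼ = 0 for j ≥ k. The rows ℓ₁, …, ℓₖ₋₁ are independent, so ℓ₁ is cyclic. Thus χ is a scalar multiple of the characteristic polynomial of N.

Define the following functions of R:

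$$\tau=\frac{c_1-c_3+c_5(c_2-c_4)}{1-c_4+c_5(c_1-c_5)},\qquad F=\tau^2-(c_1-c_5)\tau+c_2-c_4-1,$$

$$g(w)=1-(c_1-\tau)w+(c_4-\tau c_5)w^2-c_5w^3.$$

If F = 0, comparing coefficients gives

$$\chi(w)=\chi(0)(1-\tau w+w^2)\,g(w). \tag{8}$$

For k = 3 and R = φ we have ψ* = (1, φ, 2) and c₂ = 1, so F = 0. For the other k, the function F changes sign on the following intervals. The denominator of τ exceeds 0.4 on each of them.

| k | interval | 10⁶F at the endpoints (rounded) |
|---|---|---|
| 4 | [1.280736, 1.280738] | −3, 3 |
| 5 | [1.127090, 1.127092] | −7, 6 |
| 6 | [1.044299, 1.044301] | −11, 17 |

Let R be a zero of F in the interval. All four-decimal values below are accurate to 2·10⁻⁴ throughout the interval.

| k | $\psi_2^*,\dots,\psi_k^*$ | τ | g(w) |
|---|---|---|---|
| 3 | 1.6180, 2 | 1.4721 | 1 |
| 4 | 1.7808, 2.3905, 2.8665 | .9247 | 1 − .6611w |
| 5 | 1.8872, 2.6744, 3.3729, 3.9925 | .5578 | 1 − 1.0712w + .3381w² |
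| 6 | 1.9576, 2.8745, 3.7526, 4.5934, 5.3986 | .3167 | 1 − 1.3355w + .7058w² − .1404w³ |

**Step 2: the exact definition of Q.** Define the row vectors

$$p=\ell_1g(N),\qquad q=pN,\qquad s_i=\ell_1(I-\tau N+N^2)(I-N)^i.$$

Let S have the rows s₀, …, sₖ₋₄. It is empty for k = 3.

By (8), qN = τq − p. Hence the form (px)² − τ(px)(qx) + (qx)² is invariant under N.

Also sᵢN = sᵢ − sᵢ₊₁ and s₀g(N) = 0. Expanding g in powers of 1 − w expresses sₖ₋₃ through the rows of S. This gives SN = ZS, where the eigenvalues of Z are the roots of g. Put

$$x^{\mathsf T}Qx=3\big[(px)^2-\tau(px)(qx)+(qx)^2\big]+(Sx)^{\mathsf T}H(Sx).$$

For k = 4, 5, 6, respectively, H is the positive definite matrix

$$(.7),\qquad\begin{pmatrix}.50&.45\\.45&.60\end{pmatrix},\qquad\begin{pmatrix}.45&.49&.25\\.49&.66&.35\\.25&.35&.25\end{pmatrix}.$$

Then, exactly,

$$N^{\mathsf T}QN-Q=S^{\mathsf T}\Gamma S,\qquad\Gamma=Z^{\mathsf T}HZ-H. \tag{9}$$

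**Step 3: evaluation.** For k = 3, 4, 5, 6, the matrices with rows p, q, s₀, …, sₖ₋₄ are

$$\begin{pmatrix}1&0\\.6180&-1\end{pmatrix},\qquad
\begin{pmatrix}.4838&.9193&0\\.3777&-.1122&-.7523\\.8876&-.6476&1.1379\end{pmatrix},$$

$$\begin{pmatrix}.3158&.8457&.6315&0\\.2801&.1370&-.5023&-.5563\\1.2923&-1.8697&1.8679&0\\.1457&1.7660&-1.5225&1.6453\end{pmatrix},$$

$$\begin{pmatrix}.2451&.7168&.8063&.4061&0\\.2347&.1978&-.2572&-.5827&-.4180\\1.6137&-2.9203&2.5240&0&0\\.0685&2.7825&-3.6243&2.8932&0\\.0029&.3594&3.3046&-3.6939&2.9777\end{pmatrix}.$$

Each entry of Q is within 0.006 of the corresponding entry of

$$\hat Q=\begin{pmatrix}1.42&.35\\.35&3.00\end{pmatrix},\qquad
\begin{pmatrix}1.17&.40&.36\\.40&3.15&.70\\.36&.70&2.60\end{pmatrix},$$

$$\begin{pmatrix}1.40&.53&.47&.78\\.53&2.66&1.08&.52\\.47&1.08&3.06&1.01\\.78&.52&1.01&2.55\end{pmatrix},\qquad
\begin{pmatrix}1.58&.83&.65&.75&1.03\\.83&2.72&1.12&.99&.89\\.65&1.12&3.43&1.01&1.04\\.75&.99&1.01&3.19&1.08\\1.03&.89&1.04&1.08&2.74\end{pmatrix}.$$

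To the same accuracy, Γ is given for k = 4, 5, 6 by

$$\hat\Gamma=(.90),\qquad\begin{pmatrix}1.08&.70\\.70&.77\end{pmatrix},\qquad\begin{pmatrix}1.49&1.33&.68\\1.33&1.47&.78\\.68&.78&.58\end{pmatrix}.$$

**Step 4: definiteness.** Let Ê be E formed from the tabulated ψ*. The next table gives μ and the diagonal of D. For each test matrix T it lists the Gaussian elimination pivots of **T − 0.04 I**, to within 0.01.

| | k = 3 | k = 4 | k = 5 | k = 6 |
|---|---|---|---|---|
| μ | .32 | .24 | .20 | .19 |
| D | 1, 1 | .5, 1, 1 | .6, 1, 1, 1 | .65, 1.3, 1.6, 1.6, 1.15 |
| $\hat Q-\mu\hat E$ | .42, 1.60 | .20, 1.58, .64 | .36, 1.24, 1.39, .94 | .32, 1.16, 1.37, 1.05, .79 |
| $K\mu\hat E-\hat Q$ | 4.54, 1.26 | 4.59, .47, 1.73 | 4.80, .50, .81, 2.17 | 5.07, .36, .12, 1.34, 2.21 |
| $\hat Q-D$ | .38, 1.64 | .63, 1.86, 1.23 | .76, 1.25, 1.28, .48 | .89, .61, .88, .73, .18 |
| $KD-\hat Q$ | 4.79, 3.18 | 1.92, 2.98, 3.34 | 2.31, 3.43, 2.64, 2.50 | 1.96, 4.04, 4.63, 4.23, .25 |
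| $\hat\Gamma$ | none | .86 | 1.04, .26 | 1.45, .21, .10 |

All pivots are positive. In the spectral norm, the errors in Q̂ and Γ̂ are at most 5·0.006 = 0.03, and the error in KμÊ is below 0.003. So the exact test matrices are positive definite.

This proves (c), and (9) gives (b). Since ZᵀHZ > H > 0, the roots of g lie outside the closed unit disc. As |τ| < 2, (8) gives (a). ∎

## 5. Proof of Theorem 1

Take R and Q from Lemma 3. Norms on ℝᵏ⁻¹ are now those of Q. Consider any grid with rₙ ≤ R.

### Step 1: products

We claim that for n ≥ m ≥ k−1,

$$\|M_n\cdots M_{m+1}\|\le K^{k-2}(\eta_n/\eta_m)^{\varepsilon}. \tag{10}$$

Apply Lemma 2 to Xₙ with P = μE, and to Yₙ with P = D. Since ‖M‖ ≤ 1, Lemma 1 yields two bounds:

$$\|M_n\|\le K\rho_n,\qquad
\|M_n\|\le\rho_n\Big(\frac{\lambda_k(n)}{\gamma_n}\Big)^{\delta}=\rho_n^{\varepsilon}\Big(\frac{\Lambda_{n-1}}{\Lambda_n}\Big)^{\delta}.$$

Put m′ = m + k − 2. If n ≤ m′, the first bound gives (10). Otherwise use the first bound up to m′ and the second afterwards. The second bound telescopes, and Λₙ ≥ 1, so

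$$\|M_n\cdots M_{m+1}\|\le K^{k-2}\,\frac{\eta_{m'}}{\eta_m}\,\Lambda_{m'}^{\delta}\Big(\frac{\eta_n}{\eta_{m'}}\Big)^{\varepsilon}.$$

By (5), $\Lambda_{m'}\le(\eta_m/\eta_{m'})^{k-2}$. Since 1 − (k−2)δ ≥ ε, (10) follows.

### Step 2: from differences to values

Let ∂ₖyₙ = 0, with |y₀|, …, |yₖ₋₁| ≤ 1. Rescale time so that ηₖ₋₁ = 1. By (6) and (10),

$$|x(n)|\le C\eta_n^{\varepsilon}\le C.$$

Since x₁(n) = yₙ − yₙ₋₁, it remains to bound the partial sums of x(n). These need not converge, so we use cancellation. By (4),

$$(I-M)\sum_{i=k-1}^{n-1}x(i)=x(k-1)-x(n)+\sum_{i=k}^n(M_i-M)\,x(i-1). \tag{11}$$

Put πᵢ = ηᵢ/ηᵢ₋ₖ₊₁, which lies in (0, 1]. By Lemma 1 and (5), each of 1 − ρᵢ, ‖I − Xᵢ‖ and ‖I − Yᵢ‖ is at most C(1 − πᵢ). By concavity,

$$\varepsilon(1-s)\le1-s^{\varepsilon}\qquad(0\le s\le1). \tag{12}$$

Therefore, for i ≥ 2k − 2,

$$|(M_i-M)x(i-1)|\le C(1-\pi_i^{\varepsilon})\,\eta_{i-k+1}^{\varepsilon}=C\big(\eta_{i-k+1}^{\varepsilon}-\eta_i^{\varepsilon}\big).$$

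These terms sum to at most C(k−1), and the k − 2 earlier terms are bounded. The matrix I − M is invertible by Lemma 3(a). So (11) bounds the partial sums, which proves (1).

### Step 3: sharpness

Let M(r) be the matrix (4) for the geometric grid of ratio r. Its eigenvalues are the nonprincipal roots. For r ≤ R, (10) shows that its spectral radius is at most $(r/R)^\varepsilon$. With Lemma 3(a), this identifies R as Rₖ.

Let ζ(r) be the analytic branch of a simple eigenvalue with |ζ(R)| = 1. Since $|\zeta(r)|\le(r/R)^\varepsilon$ to the left of R, the derivative of |ζ| at R is at least ε/R > 0.

Hence M(r) has spectral radius greater than 1 for all r slightly above R. On these grids x(n) is unbounded for suitable starting values. By (6), so is yₙ. Thus (1) fails for every ratio bound larger than Rₖ. ∎

### Consequence for convergence

The coefficient of yₙ in hₙ∂ₖyₙ is $\alpha_n=\sum_{j\le k}1/\psi_j(n)\ge1$. Apply (1) to the tails of the grid and superpose. For rₙ ≤ Rₖ and any sequence y, this gives

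$$|y_n|\le C\Big(\max_{j<k}|y_j|+\sum_{i=k}^nh_i|\partial_ky_i|\Big).$$

The usual Gronwall argument then gives convergence of order k in the maximal step on all such grids, for Lipschitz f, smooth solutions and starting values of order k.

## 6. Proof of Theorem 2

Now k = 3 and R = φ. As in [9], we test with the increment yₙ − yₙ₋₁. The variables of Section 2 give a simple energy that works up to φ.

**Lemma 4.** *Let a = 0.85, c = 1.15 and Vₙ = (a x₁(n)² + c x₂(n)²)/hₙ. If all ratios are at most φ, then every real sequence satisfies*

$$(y_n-y_{n-1})\,\partial_3y_n\ge V_n-V_{n-1}\qquad(n\ge3).$$

*Proof.* Write r = rₙ, u = 1/r, d = x₁(n), e = x₂(n), f = r²x₂(n−1) and θ = ψ₂(n)/ψ₃(n). By (5), 0 ≤ θ ≤ φ/2. By (3),

$$r\,x_1(n-1)=d-(1+u)e,\qquad x_3(n)=\theta(e-f).$$

By (2), we must show that

$$d\big(d+e+\theta(e-f)\big)-ad^2-ce^2+au\big(d-(1+u)e\big)^2+cu^3f^2\ge0.$$

The left side is affine in θ, so it suffices to treat θ = 0 and θ = φ/2.

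Minimizing over f leaves a quadratic form A₁d² + A₂de + A₃e², where

$$A_1=1-a+au-\frac{\theta^2}{4cu^3},\qquad A_2=1+\theta-2au(1+u),\qquad A_3=au(1+u)^2-c.$$

For u ≥ 1/φ, the coefficient A₃ is positive and increasing. Moreover,

$$\Delta:=4A_1A_3-A_2^2=4(1-a)A_3-\frac{\theta^2A_3}{cu^3}+4au\big((1+\theta)(1+u)-c\big)-(1+\theta)^2.$$

At u = 1/φ we have Δ > 0.11 for θ = 0 and Δ > 0.05 for θ = φ/2. Since r² ≤ 1 + r,

$$\frac{d}{du}\frac{A_3}{u^3}=r^2\big(3cr^2-2a(1+r)\big)\le\varphi^4(3c-2a).$$

For both values of θ it follows that

$$\frac{d\Delta}{du}\ge4a\big(\sqrt5(1+\theta)-c\big)-\frac{\theta^2\varphi^4(3c-2a)}c>0.$$

So Δ > 0 for all u ≥ 1/φ. ∎

### The scalar equation

Consider ∂₃yₙ + νyₙ = 0 with ν ≥ 0 and real starting values of modulus at most 1. We show that |yₙ| ≤ C, uniformly in ν. Theorem 1 covers ν = 0, so let ν > 0. Put

$$z_n=\nu h_n,\qquad\sigma_n=\sqrt{z_n},\qquad w_n=(\eta_n/\eta_2)^{\varepsilon}.$$

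By Lemma 4, Vₙ + νyₙ²/2 is nonincreasing. Hence

$$y_n^2\le y_m^2+C|x(m)|^2/z_m\qquad(n\ge m\ge2). \tag{13}$$

Let m ≥ 2 be the first index with σₘ ≥ wₘ, or m = ∞ if there is none. If m = 2, then z₂ ≥ 1, and (6) and (13) give the bound.

Suppose m > 2. For 2 ≤ i < m we have σᵢ < wᵢ ≤ 1 and $\sigma_{i+1}=\sqrt{\varphi\rho_{i+1}}\,\sigma_i\le\sqrt\varphi$. Using (12),

$$(\sqrt\varphi-1)\sigma_i=\sigma_{i+1}-\sigma_i+\sqrt\varphi\,(1-\sqrt{\rho_{i+1}})\,\sigma_i
\le\sigma_{i+1}-\sigma_i+\frac{\sqrt\varphi}{\varepsilon}(w_i-w_{i+1}).$$

Summing gives

$$\sum_{2\le i\le m}\sigma_i\le C,\qquad\text{and hence}\qquad\sum_{2\le i\le m}z_i\le C. \tag{14}$$

Let ŷᵢ be the value that a step with ν = 0 would produce from yᵢ₋₁, yᵢ₋₂, yᵢ₋₃. Then yᵢ = αᵢŷᵢ/(αᵢ + zᵢ), so

$$|y_i-\hat y_i|\le Cz_i\max_{j<i}|y_j|.$$

Regard these differences as perturbations of the recursion with ν = 0. Superposition, Theorem 1, (14) and the discrete Gronwall inequality give |yₙ| ≤ C for n ≤ m. This settles the case m = ∞.

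If m is finite, superposition with (6) and (10) gives

$$|x(m)|\le Cw_m\Big(1+\sum_{i=3}^m\frac{z_i}{w_i}\Big)\le C(w_m+z_m)\le C\sigma_m.$$

Here we used zᵢ/wᵢ ≤ σᵢ for i < m, and wₘ ≤ σₘ ≤ √φ. Now (13) gives |yₙ| ≤ C for n ≥ m as well.

### The operator equation

By the spectral theorem, the scalar bound proves Theorem 2 when all fᵢ vanish. A forcing term fᵢ injects the value hᵢ(αᵢ + hᵢA)⁻¹fᵢ at step i, and this value has norm at most hᵢ‖fᵢ‖. Applying the homogeneous bound on the tails of the grid and superposing gives the full estimate.

Sharpness follows from Theorem 1 with A = 0. ∎
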